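\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[titletoc,title]{appendix}

\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Sharp Exactness Conditions for Hierarchical B-spline Complexes\\ in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
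\maketitle

\begin{abstract}
In this paper, we determine when the hierarchical B-spline de Rham complex is exact. The dimension, the degrees and the nested knot vectors are arbitrary, and nothing is assumed about the shape of the refined subdomains. We identify the cohomology of the complex with that of an explicit simplicial pair built from the mesh. All spurious cohomology is caused by one local configuration of two elements, which we call a pinch: the cohomology of a refinement step splits over clusters of pinches, and the complex is exact on every sub-box if and only if there is no pinch. This extends the two-dimensional theorem of Evans, Scott, Shepherd, Thomas and V\'azquez to all dimensions under weaker hypotheses. We then prove that in three or more dimensions, for every degree $p\ge2$, no local condition is both necessary and sufficient for exactness on the whole domain. In fact, every integer matrix can be encoded in a two-level mesh whose complex is exact precisely when the matrix is invertible.
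\end{abstract}

\section{Introduction}\label{sec:intro}

A stable discretization of Maxwell's equations, or of a Hodge Laplacian, must reproduce the cohomology of the de Rham complex \cite{AFW}. Tensor-product B-splines of mixed degree do so \cite{BRSV}, but they cannot be refined locally. Evans, Scott, Shepherd, Thomas and V\'azquez \cite{ESSTV} combined them with the hierarchical construction of \cite{Kraft,Vuong} and found that the resulting complex is not always exact. They showed that exactness at all levels is equivalent to certain inclusions inducing isomorphisms in cohomology \cite[Theorem~5.5]{ESSTV}. They also proved a local sufficient condition in two dimensions \cite[Theorem~5.6]{ESSTV}: each refined subdomain is a union of supports of coarse B-splines, and the unrefined part of each coarse support is connected and simply connected. The extension of that condition to three dimensions was left open.

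Later work has concentrated on sufficient conditions. Shepherd and Toshniwal \cite{ST} formulated one in arbitrary dimension. It requires the subdomains to be unions of supports of $0$-forms, and overlapping supports to be joined by shortest chains. Cabanas, Shepherd, Toshniwal and V\'azquez \cite{CSTV} turned it into a refinement algorithm in two dimensions, while Dijkstra and Toshniwal \cite{DT} enforce it in any dimension by refining whole macro-elements. These results have recently been carried over to polar splines \cite{CTV} and to BGG complexes \cite{CT}. They all restrict the shape of the subdomains, and they leave open whether exactness can be characterized locally.

In this paper, we treat every hierarchical mesh in every dimension $n$. We first express the cohomology of the complex in terms of the mesh alone (Theorem~\ref{th:nerve}). We then isolate the configuration responsible for any loss of exactness. A \emph{pinch} is a pair of unrefined elements that meet a common coarse B-spline support but no common fine one, and whose bounding box is otherwise refined. The cohomology of a refinement step is a direct sum over clusters of pinches, which gives a necessary and sufficient condition for exactness at all levels (Theorem~\ref{th:clusters}). Our main result, Theorem~\ref{th:local}, states that the complex is exact on every sub-box of the domain if and only if there is no pinch. It implies \cite[Theorem~5.6]{ESSTV} and its proposed three-dimensional analogue, in both cases without the assumption on supports.

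One would most like a local condition that is equivalent to exactness on the whole domain. We prove that none exists for $n\ge3$, even for two levels, uniform knots and subdomains that are unions of supports (Theorem~\ref{th:nonlocal}). Within that class, deciding exactness is as hard as deciding whether an integer matrix is invertible (Theorem~\ref{th:universal}).

The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:cohomology}, we compute the cohomology of the hierarchical complex, and in Section~\ref{sec:exactness} we derive the exactness conditions. Section~\ref{sec:limits} contains the negative results. In Section~\ref{sec:applications}, we compare our conditions with the earlier ones and give a procedure that repairs any dyadic mesh. We conclude in Section~\ref{sec:conclusions}. Two explicit constructions are deferred to the appendices.

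\section{Mathematical Preliminaries}\label{sec:prelim}

In this section, we collect the tools that we need from cohomology theory, and we recall the complexes of \cite{BRSV,ESSTV}. Pullback to a physical patch is an isomorphism of complexes, so we work on $(0,1)^n$ throughout.

\subsection{Background Results from Cohomology Theory}

Our complexes are real and finite-dimensional. A complex is \term{acyclic} if all its cohomology vanishes, and a \term{quasi-isomorphism} is a cochain map that induces isomorphisms in cohomology. Besides long exact sequences and the K\"unneth formula \cite{Hatcher}, we use three standard facts.
\begin{enumerate}[(F1)]
\item Let a complex be filtered by subcomplexes. If all successive quotients but one are acyclic, the complex has the cohomology of the remaining quotient. If all quotients have cohomology only in degree $0$, so does the complex, and the dimensions add.
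\item Let $L^{q,k}$, $q,k\ge0$, be a double complex whose differentials $\delta$ and $d$ raise $q$ and $k$, respectively. If $\delta$ has cohomology only at $q=0$, then the inclusion of $\ker(\delta|_{L^{0,\bullet}})$ in the total complex $\Tot L$ is a quasi-isomorphism. The same holds with the two differentials exchanged \cite[Section~8]{BT}.
\item The union of finitely many compact convex subsets of $\R^n$ is homotopy equivalent to their nerve. The equivalence is compatible with the inclusions obtained by enlarging the sets \cite{BKRR}.
\end{enumerate}

Let $\Sigma$ be a family of nonempty subsets of a finite ordered set, such that $\tau\subset\rho\subset\sigma$ and $\tau,\sigma\in\Sigma$ imply $\rho\in\Sigma$. We write $C(\Sigma)$ for the complex of real functions on $\Sigma$ and $H^k(\Sigma)$ for its cohomology. Here a set with $k+1$ members has degree $k$, and the differential is the simplicial coboundary with all terms outside $\Sigma$ omitted. If $\Sigma=\Delta\setminus\Delta'$ for a simplicial pair $(\Delta,\Delta')$, this is the relative cochain complex. A subfamily that is closed under passing to supersets in $\Sigma$ defines a subcomplex. If adding or removing a fixed vertex maps $\Sigma$ to itself, then $C(\Sigma)$ is a cone and hence acyclic.

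\subsection{The B-spline Complex}

Consider a degree $p\ge1$ and an open knot vector $\xi_1\le\dots\le\xi_{m+p+1}$ on $[0,1]$ whose interior multiplicities are at most $p$. Let $B_1,\dots,B_m$ be the B-splines of degree $p$, and let $D_2,\dots,D_m$ be the Curry--Schoenberg B-splines of degree $p-1$. Supports are open sets. With $D_1=D_{m+1}=0$, we have \cite{deBoor}
\begin{equation}\label{eq:univariate}
\supp B_r=(\xi_r,\xi_{r+p+1}),\qquad \supp D_r=\supp B_{r-1}\cap\supp B_r,\qquad B_r'=D_r-D_{r+1}.
\end{equation}
Both families are locally linearly independent, and $\sum_rB_r=1$. We call the nonempty intervals $\supp D_r=(\xi_r,\xi_{r+p})$ the \term{$D$-supports}. Only the \term{boundary B-splines} $B_1$ and $B_m$ are nonzero at an endpoint. Their supports are the first and the last element, and these are also $D$-supports.

For each level $\ell=0,\dots,N$ and each of the $n$ directions, we fix a degree and a knot vector, so that the univariate spaces are nested in $\ell$. Let $\cB_\ell$ be the set of products of $n$ univariate forms $B_r$ or $D_r\,dx$ of level $\ell$, one for each direction. It spans a complex $S_\ell$. The products with no boundary B-spline as a factor span the subcomplex $X_\ell$ of forms with vanishing trace. By the K\"unneth formula, the cohomology of $X_\ell$ is $\R$ in degree $n$, and it is detected by the integral. The \term{elements} of level $\ell$ are the open cells of the Cartesian grid defined by the knots.

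\subsection{The Hierarchical B-spline Complex}

Let $[0,1]^n=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_{N+1}=\emptyset$, where $\Omega_{\ell+1}$ is the closure of an arbitrary union of elements of level $\ell$. These elements are \term{refined}, and all other elements of level $\ell$ are \term{unrefined}. Let $X_{j,\ell}$ consist of the forms in $X_j$ that are supported in $\Omega_\ell$, and put
\[
W_\ell=X_{0,0}+X_{1,1}+\dots+X_{\ell,\ell}.
\]
The \term{hierarchical B-spline complex} is $W_N$. An element of level $\ell$ is \term{active} if it lies in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. A form in $\cB_\ell\cap X_\ell$ is active if its support has the same property. The active forms are a basis of $W_N$ \cite{Kraft,Vuong}. By \cite[Lemma~4.1]{ESSTV},
\begin{equation}\label{eq:step}
W_{\ell+1}/W_\ell\cong X_{\ell+1,\ell+1}/X_{\ell,\ell+1}.
\end{equation}

We call $W_\ell$ \term{exact} if the sequence
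\[
0\longrightarrow W^0_\ell\xrightarrow{\ d\ }W^1_\ell\xrightarrow{\ d\ }\cdots\xrightarrow{\ d\ }W^n_\ell\xrightarrow{\ \int\ }\R\longrightarrow0
\]
is exact. The integral vanishes on $dW_\ell^{n-1}$, so the inclusion $W_0\subset W_\ell$ is injective in cohomology. Hence $W_\ell$ is exact if and only if $W_\ell/W_0$ is acyclic, and $H^k(W_\ell)\cong H^k(W_\ell/W_0)$ for $k<n$.

\section{Cohomology of the Hierarchical B-spline Complex}\label{sec:cohomology}

In this section, we replace the spline complexes by simplicial ones. We use the \v{C}ech--de Rham argument of Weil \cite[Section~8]{BT}, with the level of the coefficients allowed to vary from one simplex to another.

\subsection{Sites and Linked Sets}

A \term{site} is a product $R=R_1\times\dots\times R_n$ in which each factor is an open subinterval of $(0,1)$, or $\{0\}$, or $\{1\}$. Elements are sites, and so are the $2n$ facets of the cube. A spline form \term{sees} $R$ if its pullback to $R$ is not identically zero. The forms in $S_\ell$ that do not see $R$ make up a subcomplex $O_\ell(R)$. By local linear independence, it is spanned by members of $\cB_\ell$. For a finite nonempty set $\sigma$ of sites, let
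\[
S_\ell(\sigma)=S_\ell\Big/\sum_{R\in\sigma}O_\ell(R).
\]
The members of $\cB_\ell$ that see every site in $\sigma$ give a basis of this complex.

\begin{definition}
A set of sites is \term{$\ell$-linked} if some $0$-form in $\cB_\ell$ sees all of them.
\end{definition}

\begin{lemma}\label{lem:path}
If $\sigma$ is $\ell$-linked, the cohomology of $S_\ell(\sigma)$ is $\R$ in degree $0$, spanned by the class of the constant $1$. Otherwise $S_\ell(\sigma)=0$. Moreover, every $(\ell+1)$-linked set is $\ell$-linked.
\end{lemma}
\begin{proof}
In one variable, the $B_r$ that see a given site have consecutive indices, and $D_r\,dx$ sees the site exactly when $B_{r-1}$ and $B_r$ both do. By \eqref{eq:univariate}, $S_\ell(\sigma)$ is then zero or the cochain complex of a path. The first two claims follow by taking tensor products. The third holds because the natural map $S_\ell(\sigma)\to S_{\ell+1}(\sigma)$ preserves the class of $1$.
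\end{proof}

Now let $\cV$ be a finite ordered set of sites, and let $\lambda:\cV\to\{-1,0,\dots,N\}$ be any function. Put $\lambda(\sigma)=\max_{R\in\sigma}\lambda(R)$ and $S_{-1}=0$, and define
\[
L^{q,k}=\bigoplus_{\sigma\subset\cV,\ |\sigma|=q+1}S^k_{\lambda(\sigma)}(\sigma).
\]
For $\tau\subset\sigma$, the inclusion $S_{\lambda(\tau)}\subset S_{\lambda(\sigma)}$ induces a cochain map $S_{\lambda(\tau)}(\tau)\to S_{\lambda(\sigma)}(\sigma)$. The usual alternating sum of these maps is a differential $\delta$ that commutes with $d$. Let $Z$ be the kernel of $\delta$ on $L^{0,\bullet}$. Let $\cN(\cV,\lambda)$ be the family of those $\sigma\subset\cV$ with $\lambda(\sigma)\ge0$ that are $\lambda(\sigma)$-linked.

\begin{lemma}\label{lem:double}
The inclusion $Z\to\Tot L$ is a quasi-isomorphism, and so is the map $C(\cN(\cV,\lambda))\to\Tot L$ that sends numbers to constant functions. The dimension of $Z^k$ is the number of pairs $(\ell,\beta)$ such that $\beta\in\cB_\ell$ is a $k$-form that sees a site with $\lambda=\ell$ and no site with $\lambda<\ell$.
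\end{lemma}
\begin{proof}
The claim about the second map follows from Lemma~\ref{lem:path} and (F2). For the others, fix $k$ and filter $(L^{\bullet,k},\delta)$ by the subcomplexes on which $\lambda(\sigma)\ge\ell$. The quotient on which $\lambda(\sigma)=\ell$ is a direct sum over the $k$-forms $\beta\in\cB_\ell$. Consider the full simplex on the sites with $\lambda\le\ell$ that $\beta$ sees, and its face on those with $\lambda<\ell$. The summand of $\beta$ is the cochain complex of this simplex relative to this face. If the face is empty and the simplex is not, its cohomology is $\R$ in degree $0$. Otherwise it is acyclic. We conclude by (F1) and (F2).
\end{proof}

\subsection{A Formula Valid on Every Mesh}

Let $\cV$ consist of the active elements and the facets of the cube. Let $\lambda$ be the level on elements and $-1$ on facets, and put $\cN=\cN(\cV,\lambda)$. Thus a set of active elements and facets belongs to $\cN$ if it contains an element and all its members are seen by one scalar B-spline, taken from the level of its finest element. The family $\cN$ is the difference of two simplicial complexes, the smaller of which consists of the sets of facets.

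\begin{theorem}\label{th:nerve}
For every hierarchical mesh and every $k$, we have $H^k(W_N)\cong H^k(\cN)$. In particular, $W_N$ is exact if and only if $\sum_k\dim H^k(\cN)=1$.
\end{theorem}
\begin{proof}
Let $w=w_0+\dots+w_N$ with $w_j\in X_{j,j}$. The form $w_j$ sees no site of $\cV$ with $\lambda<j$. On an active element $Q$ of level $\ell$, therefore, $w$ agrees with $w_0+\dots+w_\ell$ and defines a class in $S_\ell(\{Q\})$. If $R\in\cV$ and $\lambda(R)\le\ell$, the images in $S_\ell(\{Q,R\})$ of the classes at $Q$ and at $R$ differ by $\sum_{\lambda(R)<j\le\ell}w_j\in O_\ell(R)$, so they are equal. We obtain a cochain map $W_N\to Z$. It is injective because the active elements tile the cube. The pairs counted in Lemma~\ref{lem:double} are exactly the active forms, so the map is an isomorphism, and the same lemma gives the result.
\end{proof}

\subsection{A Single Refinement Step}\label{sec:single}

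Fix a level $\ell<N$. In direction $i$, number the univariate elements of level $\ell$ by $1,\dots,z_i$, and give the endpoints $\{0\}$ and $\{1\}$ the indices $0$ and $z_i+1$. A multi-index then denotes either an element or a \term{boundary site}. For indices, $[s,t]$ and $(s,t)$ denote intervals of integers, and a \term{block} is a product of such intervals. We identify a block of elements with the box that it fills.

\begin{lemma}\label{lem:linked}
Let $j\in\{\ell,\ell+1\}$.
\begin{enumerate}[i)]
\item A set of multi-indices is $j$-linked if and only if, in every direction, its smallest and largest index are $j$-linked in the univariate sense. Its bounding block is then $j$-linked as well.
\item Consecutive indices are $j$-linked. An endpoint index is $j$-linked with no index other than itself and its neighbor.
\item Let $1\le s<t\le z_i$, and let $p$ be the degree of level $j$ in direction $i$. Then $s$ and $t$ are $j$-linked if and only if the closed interval between the two elements contains at most $p$ knots of level $j$, counted with multiplicity. This happens if and only if $(s,t)$ contains no $D$-support of level $j$.
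\end{enumerate}
\end{lemma}
\begin{proof}
Point i) holds because a univariate B-spline sees an interval of indices. For iii), let the knots in question be $\xi_{\mu+1},\dots,\xi_\nu$. Then $B_r$ sees both elements exactly when $\nu-p\le r\le\mu$, and $D_r$ is supported between them exactly when $\mu+1\le r\le\nu-p$. Point ii) follows from iii), the bound on the multiplicities, and the description of the boundary B-splines.
\end{proof}

We call two indices, or a block, \term{critical} if they are $\ell$-linked but not $(\ell+1)$-linked. Critical indices $s<t$ are indices of elements, and $t\ge s+2$.

Let $A$ be the set of all boundary sites and all unrefined elements of level $\ell$. Let $\Delta_j$ be the simplicial complex of $j$-linked subsets of $A$. Then $\Delta_\ell\setminus\Delta_{\ell+1}$ consists of the subsets of $A$ whose bounding block is critical.

\begin{proposition}\label{prop:step}
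For every $k$, we have $H^k(W_{\ell+1}/W_\ell)\cong H^k(\Delta_\ell\setminus\Delta_{\ell+1})$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:double} with $\cV=A$ and $\lambda\equiv j$, for $j\in\{\ell,\ell+1\}$. Restriction to the sites gives an injection $S_j/X_{j,\ell+1}\to Z$, and it is onto by the dimension count. The inclusion $S_\ell\subset S_{\ell+1}$ induces a map between the two double complexes. It restricts to the injection $\iota:S_\ell/X_{\ell,\ell+1}\to S_{\ell+1}/X_{\ell+1,\ell+1}$ and to the surjection $C(\Delta_\ell)\to C(\Delta_{\ell+1})$. The mapping cones of these two maps thus have the same cohomology, that is,
\[
H^{k-1}(\coker\iota)\cong H^k(\Delta_\ell\setminus\Delta_{\ell+1}).
\]
We also have the short exact sequence
\[
0\longrightarrow X_{\ell+1,\ell+1}/X_{\ell,\ell+1}\longrightarrow S_{\ell+1}/S_\ell\longrightarrow\coker\iota\longrightarrow0.
\]
Its middle term is acyclic, by Lemma~\ref{lem:path} applied to the single site $(0,1)^n$. The long exact sequence and \eqref{eq:step} finish the proof.
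\end{proof}

\subsubsection{An interpretation for uniform knots}

Take two levels with simple uniform knots and degree $p$ in all directions, each knot interval of level $0$ being divided into $\kappa$ equal parts. We identify the elements of level $0$ with points of $\Z^n$. Let $A^\circ$ be the set of unrefined ones, and put $T_r=A^\circ+[-r/2,r/2]^n$.

\begin{corollary}\label{cor:uniform}
If no element of $A^\circ$ touches the boundary, then $H^k(W_1/W_0)\cong H^k(T_p,T_q)$ with $q=1+\lfloor(p-1)/\kappa\rfloor$.
\end{corollary}
\begin{proof}
No boundary site is linked with a member of $A^\circ$, so $\Delta_0\setminus\Delta_1$ splits into two parts. The part on the boundary sites is the same as for $A^\circ=\emptyset$. In that case $W_1=X_1$ is exact, so this part is acyclic. By Lemma~\ref{lem:linked}, element indices $s,t$ are $0$-linked exactly when $|s-t|\le p$, and $1$-linked exactly when $|s-t|\le q$. On $A^\circ$, the complexes $\Delta_0$ and $\Delta_1$ are therefore the nerves of the cubes that make up $T_p$ and $T_q$, and (F3) applies.
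\end{proof}

\begin{remark}
Exactness of $W_N$ does not imply exactness of the intermediate complexes, so Theorem~\ref{th:nerve} covers meshes that \cite[Theorem~5.5]{ESSTV} does not. Take $n=2$, $p=3$, three dyadic levels and $\Omega_2=\Omega_1$. Let $A^\circ$ be $\{0,1,2,3\}^2$ without $\{1,2\}^2$ and without the point $(1,0)$. Then $T_3$ and $T_1$ are contractible, while $T_2$ is an annulus. Corollary~\ref{cor:uniform} with $\kappa=2$ and $\kappa=4$ shows that $W_2$ is exact and $W_1$ is not.
\end{remark}

\section{Exactness of the Hierarchical B-spline Complex}\label{sec:exactness}

In this section, we show that only a small part of the mesh contributes to the formula of Proposition~\ref{prop:step}. We keep the notation of Section~\ref{sec:single}. When a block is written as $[s,t]\times E$, the interval $[s,t]$ may lie in any of the $n$ directions.

\subsection{Pinches and Slots}

\begin{definition}\label{def:pinch}
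A \term{pinch} of level $\ell$ is a pair of unrefined elements of level $\ell$ that is $\ell$-linked but not $(\ell+1)$-linked, and such that all other elements of its bounding block are refined.
\end{definition}

For maximally smooth splines of degree $p$ and dyadic refinement, the linking conditions on the two multi-indices $a,b$ read
\[
\lceil p/2\rceil<\|a-b\|_\infty\le p .
\]
We also need a thick version of this configuration.

\begin{definition}
A \term{slot} of level $\ell$ is an $\ell$-linked block of elements $[s,t]\times E$ with two properties. Each of the end layers $\{s\}\times E$ and $\{t\}\times E$ contains an unrefined element. The middle part $(s,t)\times E$ is refined and contains the support of an $n$-form in $\cB_{\ell+1}$.
\end{definition}

\begin{lemma}\label{lem:contains}
Let $[s,t]\times E$ be an $\ell$-linked block with $s,t$ critical. If $A$ meets both end layers but not $(s,t)\times E$, then the block contains a pinch. In particular, every slot contains a pinch.
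\end{lemma}
\begin{proof}
Since $(s,t)\times E$ is nonempty and has no boundary site, the whole block consists of elements. Choose $a,b\in A$ in the two end layers so that their bounding block is minimal. A third member of $A$ in that block would lie in one of the end layers. Substituting it for $a$ or $b$ would give a smaller bounding block, so $\{a,b\}$ is a pinch. In a slot, $s$ and $t$ are critical by Lemma~\ref{lem:linked}~iii).
\end{proof}

\subsection{A Necessary and Sufficient Condition for Exactness}

Two pinches of level $\ell$ are \term{adjacent} if their union is $\ell$-linked, and a \term{cluster} is a connected component for this relation. For a cluster $\cC$, let $\Sigma_\cC$ be the family of $\ell$-linked subsets of $A$ whose bounding block contains a pinch of $\cC$. This family depends only on the mesh inside the supports that contain such a pinch. Its size is at most the number of pinches in $\cC$ times a constant that depends on $n$ and the degrees.

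\begin{theorem}\label{th:clusters}
For every hierarchical mesh, every $\ell<N$ and every $k$,
\[
H^k(W_{\ell+1}/W_\ell)\cong\bigoplus_{\cC}H^k(\Sigma_\cC),
\]
where $\cC$ runs over the clusters of level $\ell$. Hence $W_1,\dots,W_N$ are all exact if and only if $C(\Sigma_\cC)$ is acyclic for every cluster of every level.
\end{theorem}
\begin{proof}
All pinches in one $\ell$-linked block are adjacent. The families $\Sigma_\cC$ are therefore disjoint, and each is closed under passing to supersets in $\Delta_\ell\setminus\Delta_{\ell+1}$. Thus $\bigoplus_\cC C(\Sigma_\cC)$ is a subcomplex of $C(\Delta_\ell\setminus\Delta_{\ell+1})$. By Proposition~\ref{prop:step}, it suffices to show that the quotient is acyclic.

For a block $P$, let $\Gamma(P)$ be the family of subsets of $A$ whose bounding block is $P$. Any linear order of the blocks that extends inclusion gives a filtration of the quotient. Its successive quotients are the complexes $C(\Gamma(P))$ with $P$ critical and containing no pinch. Write such a block as $P=[s,t]\times E$ with $s,t$ critical. We prove that $C(\Gamma(P))$ is acyclic by induction on the size of $E$.

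Let $G$ be the family of subsets of $A\cap P$ that meet both end layers. By Lemma~\ref{lem:contains}, either $G$ is empty or $A$ has a member in $(s,t)\times E$. Adding or removing such a member maps $G$ to itself. In both cases $C(G)$ is acyclic. On the other hand, $G$ is the disjoint union of the families $\Gamma([s,t]\times E')$ over all blocks $E'\subset E$, and $C(G)$ is filtered accordingly. The quotients with $E'\ne E$ are acyclic by induction, so the remaining one is acyclic by (F1).
\end{proof}

\subsection{A Local Condition for Exactness and Its Converse}

A hierarchy can be restricted to any open box $\omega\subset(0,1)^n$. We restrict the univariate spline spaces to the sides of $\omega$. The elements become the nonempty sets $Q\cap\omega$, and $Q\cap\omega$ is refined if $Q$ is. We denote by $W_N(\omega)$ the resulting hierarchical complex, with vanishing trace on $\partial\omega$. The following theorem is the main result of the paper.

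\begin{theorem}\label{th:local}
Let the dimension, the degrees, the nested knot vectors and the subdomains be arbitrary.
\begin{enumerate}[i)]
\item If there is no slot, and in particular if there is no pinch, then $W_\ell$ is exact for $\ell=0,\dots,N$.
\item The complex $W_N(\omega)$ is exact for every box $\omega\subset(0,1)^n$ if and only if there is no pinch.
\end{enumerate}
\end{theorem}

By ii), the absence of pinches is the weakest sufficient condition for exactness that is inherited by sub-boxes. We prove the theorem in three parts. First, we refine one direction at a time. Second, we count basis functions on the bounding block of a pinch. Finally, we combine the levels.

\subsubsection{First Part of the Proof: One Direction at a Time}

\begin{lemma}\label{lem:tubes}
If there is no slot of level $\ell$, then $W_{\ell+1}/W_\ell$ is acyclic.
\end{lemma}
\begin{proof}
Let $Y_i$ be the complex of tensor-product spline forms, of level $\ell+1$ in the first $i$ directions and of level $\ell$ in the others, that have vanishing trace and are supported in $\Omega_{\ell+1}$. Then $X_{\ell,\ell+1}=Y_0\subset\dots\subset Y_n=X_{\ell+1,\ell+1}$. By \eqref{eq:step}, it suffices to show that each $Y_i/Y_{i-1}$ is acyclic.

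For an interval $J$ of elements of level $\ell$ in direction $i$, let $U_j(J)$ be the complex of univariate forms of level $j$ with vanishing trace and support in $J$. It is zero if $J$ contains no $D$-support of level $j$. Otherwise its cohomology is $\R$ in degree $1$, detected by the integral. Hence $U_{\ell+1}(J)/U_\ell(J)$ is acyclic unless $J$ contains a $D$-support of level $\ell+1$ and none of level $\ell$.

Expanding in the basis forms $\gamma$ of the other $n-1$ variables gives the decomposition of vector spaces
\[
Y_i/Y_{i-1}=\bigoplus_\gamma\bigoplus_J\gamma\wedge\big(U_{\ell+1}(J)/U_\ell(J)\big).
\]
Here $J$ runs over the maximal intervals for which $J\times E_\gamma$ is refined, and $E_\gamma$ is the block of elements of level $\ell$ that meet $\supp\gamma$. Filter by the form degree of $\gamma$. On the quotients, the differential is the univariate derivative up to sign. By (F1), it remains to exclude the exceptional intervals $J$.

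Such a $J$ contains neither the first nor the last element, since these are $D$-supports of level $\ell$. So $J=(s,t)$ for two element indices, which are $\ell$-linked by Lemma~\ref{lem:linked}. By maximality, both end layers of $[s,t]\times E_\gamma$ contain an unrefined element. The support of each factor of $\gamma$ lies in the support of a scalar B-spline of level $\ell$ or $\ell+1$, so $E_\gamma$ is $\ell$-linked. The support of each factor also contains a $D$-support of level $\ell+1$. Thus $[s,t]\times E_\gamma$ is a slot, contrary to the hypothesis.
\end{proof}

\subsubsection{Second Part of the Proof: The Bounding Block of a Pinch}

\begin{lemma}\label{lem:euler}
If the whole domain is the bounding block of a pinch $\{a,b\}$ of level $\ell$, then $W_{\ell+1}/W_\ell$ is not acyclic.
\end{lemma}
\begin{proof}
For $j\in\{\ell,\ell+1\}$, let $\chi_j(\sigma)$ be the sum of $(-1)^{\deg\beta}$ over the forms $\beta\in\cB_j\cap X_j$ that see all of $\sigma$, where $\deg$ is the form degree. Only $a$ and $b$ are unrefined, so the Euler characteristic of $X_{j,\ell+1}$ is
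\[
(-1)^n-\chi_j(\{a\})-\chi_j(\{b\})+\chi_j(\{a,b\}).
\]
If $\sigma$ is not $j$-linked, then $\chi_j(\sigma)=0$. Otherwise the proof of Lemma~\ref{lem:path} gives $\chi_j(\sigma)=\prod_i(1-c_i)$, where $c_i$ counts the boundary B-splines of direction $i$ that see the $i$-th factors of all sites in $\sigma$.

In a critical direction, $a$ and $b$ occupy the two ends of a row of at least three elements. There $c_i=1$ for $\{a\}$ and for $\{b\}$, so $\chi_j(\{a\})=\chi_j(\{b\})=0$. For $\{a,b\}$ and $j=\ell$, we have $c_i=0$ if $a_i\ne b_i$, and $c_i=2$ if $a_i=b_i$. Thus $\chi_\ell(\{a,b\})=\pm1$, whereas $\chi_{\ell+1}(\{a,b\})=0$. The quotient \eqref{eq:step} has Euler characteristic $\mp1$.
\end{proof}

\subsubsection{Final Part of the Proof: All Levels Together}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Point i) follows from Lemmas~\ref{lem:contains} and~\ref{lem:tubes} and from (F1).

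By Lemma~\ref{lem:linked}, whether two elements are linked depends only on the knots between them. The pinches of the hierarchy restricted to $\omega$ are therefore the original pinches whose two elements meet $\omega$. Together with i), this proves the ``if'' part of ii).

Conversely, choose a pinch $\{a,b\}$ of the largest possible level $\ell$, and restrict the hierarchy to its bounding block $\omega$. There is no pinch of level greater than $\ell$. For $j<\ell$, an unrefined element of level $j$ in $\omega$ is filled by unrefined elements of level $\ell$, so it equals $a$ or $b$. These two are $(j+1)$-linked by Lemma~\ref{lem:path}, so there is no pinch of level $j$ either. By Lemmas~\ref{lem:tubes} and~\ref{lem:euler}, exactly one refinement step on $\omega$ is not acyclic. By (F1), $W_N(\omega)$ is not exact.
\end{proof}

\section{Limits of Local Conditions in Three or More Dimensions}\label{sec:limits}

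In this section, we show that the clusters in Theorem~\ref{th:clusters} cannot be decided locally. We use two levels, simple uniform knots, a degree $p\ge2$ in all directions, and dyadic refinement. Such a mesh is \term{standard} if $\Omega_1$ is the closure of a union of supports of $0$-forms in $\cB_0\cap X_0$. Standard meshes satisfy the assumptions on supports of both \cite{ESSTV} and \cite{ST}.

\subsection{Meshes Defined by Sets of Lattice Points}

For a finite set $V\subset\Z^n$, let $|V|=V+[-\frac12,\frac12]^n$. Let $K(V)\subset|V|$ be the union of the closed cells of the integer lattice, of any dimension, whose vertices all lie in $V$. For $n=3$, these spaces correspond to the $26$-adjacency and the $6$-adjacency of digital topology \cite{KR}.

\begin{lemma}\label{lem:voxels}
Let the set of unrefined elements be $A^\circ=\Z^n\cap pK(V)$, in a domain that has at least $2p$ layers of elements around the bounding block of $A^\circ$. Then the mesh is standard, and $H^k(W_1/W_0)\cong H^k(|V|,K(V))$ for every $k$.
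\end{lemma}
\begin{proof}
Every block of $(p+1)\times\dots\times(p+1)$ elements is the support of a $0$-form in $\cB_0\cap X_0$. Elements outside the bounding block of $A^\circ$ clearly lie in a refined block of this size. If $x$ is any other refined element, the smallest cell containing $x/p$ has a vertex $v\notin V$. The block $\{y:\|y-pv\|_\infty<p\}$ then contains $x$ and misses $A^\circ$, and its side is $2p-1\ge p+1$. So the mesh is standard.

In Corollary~\ref{cor:uniform} we have $T_r=pK(V)+[-r/2,r/2]^n$ for $r\ge1$, and in particular $T_p=p|V|$. Since $q=\lceil p/2\rceil<p$, thickening the cells of $pK(V)$ by $q/2$ does not change their nerve. By (F3), the inclusion $pK(V)\subset T_q$ is a homotopy equivalence.
\end{proof}

\subsection{Exactness Is Not a Local Property}

A \term{local test} of range $r$ assigns a list of accepted refinement patterns to every block of elements of level $0$ with sides at most $r$. The list may depend on the position of the block and on the knot vectors. A mesh passes the test if every such block carries an accepted pattern.

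\begin{theorem}\label{th:nonlocal}
Let $n\ge3$, $p\ge2$ and $r\ge1$. On every sufficiently fine grid, a local test of range $r$ that is passed by all standard meshes with an exact complex is also passed by a standard mesh whose complex is not exact.
\end{theorem}
\begin{proof}
For $\alpha,\beta\in\{0,1\}$, let $V_{\alpha\beta}$ consist of the points $(0,0,t)$ and $(1,1,t)$ with $0\le t\le r+1$, the point $(1,0,0)$ if $\alpha=1$, and the point $(1,0,r+1)$ if $\beta=1$. Any further coordinates are zero. The set $|V_{\alpha\beta}|$ retracts linearly onto its convex subset $\{x_1=x_2=\frac12\}$, so it is contractible. The space $K(V_{00})$ consists of two segments, $K(V_{01})$ and $K(V_{10})$ are arcs, and $K(V_{11})$ is a circle. By Lemma~\ref{lem:voxels}, the complex is exact if and only if $\alpha\ne\beta$.

On a common grid, $\alpha$ affects only the layer $x_3=0$ of elements, and $\beta$ only the layer $x_3=p(r+1)$. On each block with sides at most $r$, the mesh of $V_{00}$ thus agrees with that of $V_{01}$ or that of $V_{10}$. Hence it passes the test.
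\end{proof}

\subsection{Every Integer Matrix Occurs}

Theorem~\ref{th:clusters} reduces exactness to a rank computation on each cluster. The next result shows that these computations are as general as possible.

\begin{theorem}\label{th:universal}
Let $n\ge3$ and $p\ge2$. Let $M$ be an integer matrix with $a\ge1$ rows and $b\ge1$ columns, and put $\mu=a+b+\sum_{i,j}|M_{ij}|$. One can construct a standard mesh with $O(p\mu)$ elements per direction such that
\[
\dim H^1(W_1)=\dim\ker M,\qquad\dim H^2(W_1)=\dim\coker M,
\]
and such that $W_1/W_0$ has no other cohomology. In particular, $W_1$ is exact if and only if $M$ is invertible over $\R$.
\end{theorem}
\begin{proof}
The construction is given in Appendix~\ref{app:universal}.
\end{proof}

\section{Application of the Local Conditions}\label{sec:applications}

In this section, we return to general knot vectors and relate Theorem~\ref{th:local} to the two earlier types of sufficient condition. We then use it to repair meshes.

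\subsection{The Overlap Condition}

\begin{proposition}\label{prop:overlap}
Suppose that for every $\beta\in\cB_\ell\cap X_\ell$, the open set $\supp\beta\setminus\Omega_{\ell+1}$ is empty or has the real cohomology of a point. Then there is no pinch of level $\ell$.
\end{proposition}
\begin{proof}
Call an open box \emph{good} if its part outside $\Omega_{\ell+1}$ is empty or has the cohomology of a point. The supports of the boundary B-splines are $D$-supports, so every product of univariate supports of level $\ell$ is good. We show that the sides can be replaced, one direction after another, by arbitrary $\ell$-linked intervals of elements.

Fix the other sides $E$, and assume that $I\times E$ is good for every univariate support $I$. Let $J$ be an $\ell$-linked interval of elements, and let $I_1,\dots,I_r$ be the supports of the consecutive scalar B-splines that contain it. Then $I_1$ ends where $J$ ends and $I_r$ starts where $J$ starts, so $J=I_1\cap I_r$. Put $U_k=(I_k\times E)\setminus\Omega_{\ell+1}$. We may assume that $U_1\cap U_r\ne\emptyset$. By \eqref{eq:univariate}, all $U_k$ and all sets
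\[
U_k\cap U_{k+1}=(U_1\cup\dots\cup U_k)\cap U_{k+1}
\]
have the cohomology of a point. By the Mayer--Vietoris sequence, so does $U_1\cup\dots\cup U_r=U_1\cup U_r$, and then so does $U_1\cap U_r$. Hence $J\times E$ is good.

It follows that every $\ell$-linked block of elements is good. The bounding block of a pinch is not, because its part outside $\Omega_{\ell+1}$ has two components.
\end{proof}

For $n=2$, the hypothesis is Assumption~2 of \cite{ESSTV}. For $n=3$, it follows from the condition proposed in \cite[Remark~5.1]{ESSTV}, namely that these sets be connected and simply connected with connected boundary. So both conditions imply exactness, and Assumption~1 of \cite{ESSTV} on supports is not needed. The converse of Proposition~\ref{prop:overlap} fails. For maximally smooth splines with $n\ge2$ and $p\ge3$, bisecting a single interior element creates no pinch, although it violates both assumptions.

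\subsection{Chain Conditions}

Let $\cS$ be the set of $0$-forms in $\cB_\ell\cap X_{\ell,\ell+1}$, and consider the following conditions.
\begin{enumerate}[(C1)]
\item $\Omega_{\ell+1}$ is the closure of the union of the supports of the members of $\cS$.
\item Suppose that the closed supports of $\beta,\beta'\in\cS$ intersect, and that all sides of the intersection but at most one contain a $D$-support of level $\ell+1$. Then the multi-indices of $\beta$ and $\beta'$ are joined by a shortest lattice path that stays in $\cS$.
\item Every $n$-form in $\cB_{\ell+1}$ that is supported in $\Omega_{\ell+1}$ is supported in the support of a single member of $\cS$.
\end{enumerate}
Shepherd and Toshniwal \cite{ST} assume (C1) and a chain condition for supports whose intersection has a minimal size. Condition (C2) is our reading of the latter. We believe that a hypothesis similar to (C3) appears in later formulations of their criterion \cite{DT}, and we claim no priority for it.

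\begin{proposition}\label{prop:chain}
Conditions (C2) and (C3) imply that there is no slot of level $\ell$.
\end{proposition}
\begin{proof}
Let $[s,t]\times E$ be a slot with middle part $T_0$. Consider the boxes $T\subset T_0$ that are filled by elements of level $\ell+1$ and have a $D$-support of level $\ell+1$ in each side. We show by induction on their size that each lies in the support of a member of $\cS$.

If all sides of $T$ are such $D$-supports, this is (C3). Suppose that the side $T_i$ is not. Removing the last or the first layer in direction $i$ gives two smaller boxes of the same kind, which lie in the supports of $\beta'$ and $\beta''\in\cS$, respectively. By (C2), these are joined by a shortest path in $\cS$. Indices are monotone along the path, so the $k$-th side of every support on it contains $T_k$ for all $k\ne i$.

Since $T_0$ is $\ell$-linked, $T_i$ lies in the support of some $B_r$ of level $\ell$. Let $r'$ and $r''$ be the $i$-th indices of $\beta'$ and $\beta''$. If $r\le r'$, then $T\subset\supp\beta'$. If $r\ge r''$, then $T\subset\supp\beta''$. Otherwise the path has a member with $i$-th index $r$, and its support contains $T$.

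So $T_0$ lies in the support of a member of $\cS$. As $(s,t)$ contains no $D$-support of level $\ell$, this support also contains one of the end layers, and hence an unrefined element. This is a contradiction.
\end{proof}

Some hypothesis beyond (C1) and (C2) is needed in three dimensions.

\begin{proposition}\label{prop:six}
For $n=3$ and $p=8$, there is a standard mesh that satisfies (C1) and (C2), but for which $dW_1^2$ is a proper subspace of the forms in $W_1^3$ with zero integral.
\end{proposition}
\begin{proof}
The mesh has six unrefined elements and is described in Appendix~\ref{app:six}.
\end{proof}

If (C2) is the condition intended in \cite{ST}, the theorem stated there therefore needs a further hypothesis such as (C3). None of our results depends on that theorem.

\subsection{Repairing a Mesh in Arbitrary Dimension}

Assume that the degrees $p_1,\dots,p_n$ do not depend on the level, and that each level bisects all elements of the previous one in every direction. We combine the pairwise repair of \cite{CSTV} with macro-elements as in \cite{DT}, which here only confine the process. In direction $i$, collect the elements of level $\ell$ from left to right into groups of $p_i$, allowing the last group to be shorter. Products of groups are \term{macro-elements}. Let $\Omega^*_{\ell+1}$ be the union of the closed macro-elements of level $\ell$ that contain a refined element of the initial mesh. We repeat the following step as long as there is a pinch:
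\begin{quote}
Choose a pinch, say of level $\ell$. Refine one of its two elements that lies in $\Omega^*_{\ell+1}$, together with the ancestors of that element.
\end{quote}

\begin{proposition}
The step can always be carried out. The final mesh has an exact complex and at most $p_1\cdots p_n$ times as many active elements as the initial one.
\end{proposition}
\begin{proof}
The macro-elements are nested, and hence so are the sets $\Omega^*_\ell$. Each step therefore preserves the inclusions $\Omega_{\ell+1}\subset\Omega^*_{\ell+1}$.

Let $\{a,b\}$ be a pinch with critical indices $a_i<b_i$, and let $e_i$ be the $i$-th unit vector. We have $2\le b_i-a_i\le p_i$, so these indices lie in equal or neighboring groups. Hence $a+e_i$ shares a macro-element with $a$, or $b-e_i$ shares one with $b$. Both $a+e_i$ and $b-e_i$ are refined, so $a$ or $b$ lies in $\Omega^*_{\ell+1}$.

The process ends with no pinch, and Theorem~\ref{th:local} gives exactness. The number of active elements is the number of elements of level $0$ plus $2^n-1$ times the number of refined elements. The latter grows by a factor of at most $p_1\cdots p_n$.
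\end{proof}

\section{Conclusions and Future Work}\label{sec:conclusions}

We have computed the cohomology of the hierarchical B-spline complex on an arbitrary mesh and traced its spurious part to clusters of pinches. In every dimension, the absence of pinches is equivalent to exactness on all sub-boxes. For $n\ge3$, exactness on the whole domain has no local characterization, and it is as hard to decide as the invertibility of an integer matrix.

These results are algebraic, and we make no claim about uniform Poincar\'e or inf-sup constants on the meshes that they admit. The families $\Sigma_\cC$ have size proportional to their clusters, but the constant is large, and an implementation would need smaller models. The extension to multi-patch domains also remains to be studied.

\begin{appendices}

\section{Proof of Theorem~\ref{th:universal}}\label{app:universal}

By Lemma~\ref{lem:voxels}, it suffices to construct a set $V\subset\Z^3$ of diameter $O(\mu)$ such that the pair $(|V|,K(V))$ has the required cohomology. For $n>3$ we append zero coordinates, which does not change that cohomology. The set $V$ is a network of double strands like those in the proof of Theorem~\ref{th:nonlocal}.

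\paragraph{The network.}
Write each equation of $Mx=0$ as a sum of terms $\pm x_j$. By adding pairs $x_j-x_j$, we arrange that every equation has at least three terms and every unknown occurs at least three times. There are $O(\mu)$ terms in total.

We build a multigraph whose vertices have three \emph{ports} each, and whose edges, called \emph{wires}, carry signs. A \emph{solution} assigns a number to each port, subject to three rules. The three numbers at a \emph{copy vertex} are equal. The three numbers at a \emph{sum vertex} add up to zero. The numbers at the two ends of a wire of sign $\varepsilon$ differ by the factor $\varepsilon$.

For an unknown that occurs $k$ times, take a path of $k-2$ copy vertices joined by positive wires. For an equation with $k$ terms, take a path of $k-2$ sum vertices joined by negative wires. Each path has $k$ free ports. Their numbers determine the others, and the only constraint on them is that they be equal, respectively add up to zero. For each term $\pm x_j$, join a free port of its unknown to a free port of its equation by a wire of sign $\pm$. The space of solutions is then isomorphic to $\ker M$. If there are $n_c$ copy vertices, $n_s$ sum vertices and $n_w$ wires, then
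\begin{equation}\label{eq:index}
n_c+2n_s-n_w=b-a.
\end{equation}
Indeed, an unknown contributes $(k-2)-(k-3)=1$. An equation, together with the wires of its terms, contributes $2(k-2)-(k-3)-k=-1$.

\paragraph{The nodes.}
We use three sets of lattice points centered at $u=(\frac12,\frac12,\frac12)$. Put $\mathbf 1=(1,1,1)$, and let $t$ range over the nonnegative integers. The rays will be truncated below.
\begin{itemize}
\item The \emph{copy node} is the union of $P=\{\mathbf 1+te_i:i=1,2,3\}$ and $P'=\{te_i:i=1,2,3\}$.
\item The \emph{bend} is defined in the same way with $i=1,2$ only. We also allow its images under the lattice symmetries that fix $u$.
\item The \emph{sum node} is the union of the sets $P_j=\{\mathbf 1-e_j+te_i:i\ne j\}$ for $j=1,2,3$.
\end{itemize}
Points from two different listed parts of a node differ in at least two coordinates. For a truncated node $V_u$, the space $K(V_u)$ is therefore a disjoint union of two trees, or of three trees for the sum node. The set $|V_u|$ is a union of boxes that contain $u$, so it is contractible. Hence the only cohomology of $(|V_u|,K(V_u))$ is in degree $1$. It is the space $F_u$ of locally constant functions on $K(V_u)$ modulo constants, which has dimension $2$ for a sum node and $1$ otherwise.

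Two strands run along each leg $u+\R_{\ge0}e_i$ of a node, with opposite offsets from the leg. We order them as $(P,P')$ at a copy node. At a sum node we order them as $(P_2,P_3)$, $(P_3,P_1)$ and $(P_1,P_2)$ on the legs $e_1$, $e_2$ and $e_3$. To a member of $F_u$ and a leg we associate the value on the first strand minus the value on the second. This identifies $F_u$ with the triples that obey the rule of a copy vertex or of a sum vertex, respectively.

\paragraph{The signs.}
The offset of the first strand is one of the four vectors $\frac12(\pm e_j\pm e_k)$ orthogonal to the leg, and we call it the \emph{frame}. A bend, reflected in its own plane if necessary, accepts any incoming frame. It transforms the frame by the quarter turn that takes the incoming direction to the outgoing one. For instance, on travelling along $-e_1$ and then along $e_2$, the offset of $P$ changes from $\frac12(e_2+e_3)$ to $\frac12(e_1+e_3)$.

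A \emph{detour} replaces two unit steps in direction $e_1$ by the steps
\[
e_2,\quad e_3,\quad e_1,\quad -e_2,\quad e_1,\quad -e_3.
\]
The turns $e_1\to e_2\to e_3\to e_1$ together send $e_2$ to $e_3$ and $e_3$ to $-e_2$. The remaining four turns cancel in pairs. So a detour rotates the frame by a right angle about the direction of travel. By inserting between zero and three detours, we can make a wire arrive with any of the four frames.

\paragraph{The layout.}
Place the $j$-th vertex at $(3j,0,0)$, with its ports in the directions $e_1,e_2,e_3$. Continue the first port to $(3j+2,0,0)$, and the second through $(3j,1,0)$ to $(3j+1,1,0)$. Then continue all three in direction $e_3$. Every port now has a vertical line with its own first coordinate. For the $k$-th wire, $k\ge1$, stop its two lines at height $k$, continue them in direction $e_2$ to the plane $x_2=2$, and join them there by a segment parallel to $e_1$. This embeds the multigraph in the lattice with diameter $O(\mu)$.

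Scale by $20$, and insert up to three detours, one unit step apart, in the middle of each joining segment. Choose their number so that the first strand of one port arrives as the first strand of the other port if the wire is positive, and as the second strand if it is negative. Scale again by $10$ and translate by $(\frac12,\frac12,\frac12)$. Put the appropriate node at each vertex and a bend at each corner, so that the strands match along every straight segment. On each segment $g$, truncate the strands of its two end nodes at a common layer of lattice points nearest to the midpoint. Let $V_g$ be the two points in that layer, and let $V$ be the union of the truncated nodes $V_u$.

\paragraph{The cohomology.}
We have $|V|=\bigcup_u|V_u|$ and $K(V)=\bigcup_uK(V_u)$. Because of the last scaling, two pieces meet only if their centers are the ends of a segment $g$, and no three pieces meet. The intersection of the two pairs is then $(|V_g|,K(V_g))$, which consists of two cubes with a common edge and their two centers. Its only cohomology is $\R$ in degree $1$, given by the difference between the two strands. The Mayer--Vietoris sequence thus reduces to
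\[
0\longrightarrow H^1(|V|,K(V))\longrightarrow\bigoplus_uF_u\longrightarrow\bigoplus_g\R\longrightarrow H^2(|V|,K(V))\longrightarrow0,
\]
and all other cohomology vanishes. The middle map compares the differences assigned to a segment by its two ends. Its kernel is the space of solutions, so $H^1\cong\ker M$. Each bend adds one dimension to both middle terms. Hence $\dim H^1-\dim H^2=b-a$ by \eqref{eq:index}, and $\dim H^2=\dim\coker M$. \qed

\section{Proof of Proposition~\ref{prop:six}}\label{app:six}

Let the unrefined elements be
\[
A^\circ=\{(5,4,3),\ (3,5,4),\ (4,3,5),\ (0,1,2),\ (2,0,1),\ (1,2,0)\},
\]
with at least nine layers of elements around the block $[0,5]^3$. This set is invariant under cyclic permutations of the coordinates and under the reflection $x\mapsto(5,5,5)-x$. Call a set \emph{free} if it misses $A^\circ$. Away from the boundary, the support of a scalar B-spline of level $0$ has nine elements per side. A $D$-support of level $1$ has the length of four elements of level $0$.

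\paragraph{The complex is not exact.}
The block $T=[1,4]^3$ is the support of a $3$-form $\beta_T\in\cB_1$, and an unrefined element is attached to each of its six faces. If $\gamma\in\cB_1$ and $\beta_T$ occurs in $d\gamma$, then $\supp\gamma$ is a box that strictly contains $T$. The same holds for the support of any $3$-form in $\cB_0$ whose expansion in $\cB_1$ contains $\beta_T$. No such box lies in $\Omega_1$. So the coefficient of $\beta_T$ vanishes on $dX^2_{1,1}+X^3_{0,1}$, and $H^3(W_1/W_0)\ne0$ by \eqref{eq:step}. It follows that $\dim H^3(W_1)\ge2$, as claimed.

\paragraph{Condition (C1).}
It suffices to place each refined $x\in[0,5]^3$ in a free product of three half-lines. If $x_i\ge3$ and $x_j\le2$ for some $i,j$, the free set $\{y_i\ge3,\ y_j\le2\}$ contains one. Otherwise we may assume, by reflection, that all $x_i\ge3$. The octant $\{y\ge x\}$ is free unless, up to a cyclic permutation, $x\le(5,4,3)$. In that case $x$ lies in one of the free octants
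\[
\{y_1\le4,\ y_2\ge3,\ y_3\le3\},\qquad\{y_1\ge3,\ y_2\le3,\ y_3\le4\}.
\]

\paragraph{Condition (C2).}
Let $P=P_1\times P_2\times P_3$ and $P'=P_1'\times P_2'\times P_3'$ be two free supports as in (C2), so that each $P_i\cup P_i'$ is an interval. If $P_i$ and $P_i'$ both contain the first element, or both the last, then neither meets $[0,5]$, and every shortest path is free. We may thus assume that $P_i\cap P_i'$ has at least four indices for two values of $i$.

We use induction on the number of directions in which $P$ and $P'$ differ. If there is at most one, the straight path stays in $P\cup P'$. Otherwise they differ in a direction with at least four common indices, say $i=1$. If $(P_1\cup P_1')\times P_2\times P_3$ is free, we slide $P$ to $P_1'\times P_2\times P_3$ and apply the induction hypothesis. The same applies with $P$ and $P'$ exchanged.

If neither slide is possible, there are $a,b\in A^\circ$ with
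\[
a\in(P_1'\setminus P_1)\times P_2\times P_3,\qquad b\in(P_1\setminus P_1')\times P_2'\times P_3'.
\]
At least four indices lie between $a_1$ and $b_1$. After exchanging $P$ and $P'$ if necessary, we get $a=(5,4,3)$ and $b=(0,1,2)$. Then $P_1\supset[0,4]$, $4\in P_2$ and $3\in P_3$. Each of $P_2$ and $P_3$ has nine indices, so it contains $0$ or $5$.

If $0\in P_2$, then $P$ contains $(4,3,5)$ or $(1,2,0)$. Hence $5\in P_2$. Since $(3,5,4)\notin P$, all indices in $P_3$ are at most $3$, and so $0\in P_3$. Since $(1,2,0)\notin P$, all indices in $P_2$ are at least $3$. By reflection, the indices in $P_3'$ are at least $2$ and those in $P_2'$ are at most $2$. The directions $2$ and $3$ thus have at most two common indices each, which is a contradiction. \qed

\end{appendices}

\begin{thebibliography}{10}

\bibitem{AFW}
D.N. Arnold, R.S. Falk, and R.~Winther.
\newblock Finite element exterior calculus: from {H}odge theory to numerical stability.
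\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 47(2):281--354, 2010.

\bibitem{BKRR}
U.~Bauer, M.~Kerber, F.~Roll, and A.~Rolle.
\newblock A unified view on the functorial nerve theorem and its variations.
\newblock {\em Expo. Math.}, 41(4):125503, 2023.

\bibitem{BT}
R.~Bott and L.W. Tu.
\newblock {\em Differential Forms in Algebraic Topology}.
\newblock Springer, New York, 1982.

\bibitem{BRSV}
A.~Buffa, J.~Rivas, G.~Sangalli, and R.~V\'azquez.
\newblock Isogeometric discrete differential forms in three dimensions.
\newblock {\em SIAM J. Numer. Anal.}, 49(2):818--844, 2011.

\bibitem{CSTV}
D.C. Cabanas, K.M. Shepherd, D.~Toshniwal, and R.~V\'azquez.
\newblock Construction of exact refinements for the two-dimensional hierarchical {B}-spline de {R}ham complex.
\newblock arXiv:2502.19542, 2025.

\bibitem{CT}
D.C. Cabanas and D.~Toshniwal.
\newblock Locally refinable discrete {BGG} spline complexes.
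\newblock arXiv:2612.15234, 2026.

\bibitem{CTV}
D.C. Cabanas, D.~Toshniwal, and R.~V\'azquez.
\newblock Adaptively-refinable polar-spline discrete differential forms: hierarchical construction, exactness, and applications.
\newblock arXiv:2609.03461, 2026.

\bibitem{deBoor}
C.~de~Boor.
\newblock {\em A Practical Guide to Splines}.
\newblock Springer, New York, revised edition, 2001.

\bibitem{DT}
K.~Dijkstra and D.~Toshniwal.
\newblock Macro-element refinement schemes for {THB}-splines: applications to {B}\'ezier projection and structure-preserving discretizations, 2026.

\bibitem{ESSTV}
J.A. Evans, M.A. Scott, K.~Shepherd, D.~Thomas, and R.~V\'azquez.
\newblock Hierarchical {B}-spline complexes of discrete differential forms.
\newblock {\em IMA J. Numer. Anal.}, 40(1):422--473, 2020.
\newblock Statements are numbered as in arXiv:1708.04195.

\bibitem{Hatcher}
A.~Hatcher.
\newblock {\em Algebraic Topology}.
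\newblock Cambridge University Press, Cambridge, 2002.

\bibitem{KR}
T.Y. Kong and A.~Rosenfeld.
\newblock Digital topology: introduction and survey.
\newblock {\em Comput. Vision Graphics Image Process.}, 48(3):357--393, 1989.

\bibitem{Kraft}
R.~Kraft.
\newblock Adaptive and linearly independent multilevel {B}-splines.
\newblock In {\em Surface Fitting and Multiresolution Methods}, pages 209--218. Vanderbilt Univ. Press, Nashville, TN, 1997.

\bibitem{ST}
K.~Shepherd and D.~Toshniwal.
\newblock Locally-verifiable sufficient conditions for exactness of the hierarchical {B}-spline discrete de {R}ham complex in $\mathbb{R}^n$.
\newblock arXiv:2209.01504.

\bibitem{Vuong}
A.-V. Vuong, C.~Giannelli, B.~J\"uttler, and B.~Simeon.
\newblock A hierarchical approach to adaptive local refinement in isogeometric analysis.
\newblock {\em Comput. Methods Appl. Mech. Engrg.}, 200(49--52):3554--3567, 2011.

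\end{thebibliography}

\end{document}
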